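\documentclass[11pt]{article}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend,noline,ruled,linesnumbered]{algorithm2e}
\DontPrintSemicolon
\SetArgSty{textnormal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\MakeComb}{\textsc{MakeComb}}
\newcommand{\TakeBrick}{\textsc{TakeBrick}}
\newcommand{\AddBrick}{\textsc{AddBrick}}
\newcommand{\CombNest}{\textsc{CombNest}}

\title{\bf Building a Nest from a Comb}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Czyzowicz, Dereniowski and Pelc proved that a finite automaton, carrying one
brick at a time, can rearrange any connected set of $z$ bricks in the square
grid into a \emph{nest}, a set of the least possible Manhattan diameter. It
needs $O(sz)$ moves, where $s$ is the initial Manhattan diameter, and this is
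optimal in the worst case. We give a short, self-contained proof of their
theorem. Our robot first pushes bricks down their columns until all of them hang
from one horizontal segment, and then builds the nest in the empty half-plane
above this segment. The cost of the first stage is bounded by two monotone
quantities, and the second stage consists of $z$ round trips of length $O(s)$.
\end{abstract}

\section{Introduction}

\noindent{\bf The problem.}
Finitely many cells of the grid $\mathbb{Z}\times\mathbb{Z}$ hold one brick
each. These cells are \emph{full}, all others are \emph{empty}, and the set of
full cells is the \emph{field}. The \emph{size} of a set of cells is its
cardinality, and its \emph{span} is the largest Manhattan distance between two
of its cells. A set is a \emph{nest} if no set of the same size has a smaller
span. A robot with constant memory is put on an unknown connected field of size
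$z$ and span $s$. It has to turn the field into a nest and stop.

\medskip\noindent{\bf Our results.}
We give a simpler proof of the theorem of Czyzowicz, Dereniowski and
Pelc~\cite{CDP} that this can be done in time $O(sz)$, and that this time is
worst-case optimal. The model and the statement are the same as in~\cite{CDP}.
No result from the literature is used in the proof.

In~\cite{CDP} the nest grows in the middle of the unused bricks. The robot must
therefore keep clearing the space around the nest, maintain a marker, and keep
all pieces of a disconnected field within reach. To obtain one brick, it follows
a winding path, encodes the way back by displacing bricks along the path, and
repairs the field as it returns. Most of the analysis deals with the interaction
of these mechanisms.

We need none of them, because we finish collecting before we start building. The
robot first turns the field into a \emph{comb}: a horizontal segment with
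vertical segments hanging from it. It does so by a single loop, in which it goes
one row up if it can, and otherwise pushes its current horizontal segment one
row down. Two observations show that this takes time $O(sz)$. First, the robot
never pushes a segment below the lowest row of the initial field. Second, the
number of bricks that it can reach without going North never decreases, and it
increases whenever the robot goes up. Once the comb is formed, bricks can be
fetched along straight lines, and there is unlimited room for the nest.

\medskip\noindent{\bf The model.}
Cell $(x,y)$ lies in column $x$ and row $y$, with $x$ growing to the East and
$y$ to the North. Cells sharing a side are \emph{neighbors}, and connectivity
refers to this relation. The robot is a deterministic finite automaton with a
compass. It is \emph{heavy} when it carries a brick and \emph{light} otherwise.
Its only inputs are its weight and whether its current cell is full. In one
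\emph{move}, a light robot may pick the brick from its cell if this cell is
full, a heavy robot may drop its brick if the cell is empty, and then the robot
goes to a neighboring cell. Both full and empty cells can be entered, whatever
the weight. The robot starts light, at an arbitrary full cell. \emph{Time} is
the number of moves. In time bounds we assume $z\ge2$, so that $s\ge 1$; for
$z=1$ our algorithm makes $O(1)$ moves.

\medskip\noindent{\bf Related work.}
Nest building was introduced in~\cite{CDP}. Besides the optimal algorithm, that
paper sketches a slower one, with time $O(sz^2)$, which flattens the field to a
line. Kant, Pattanayak and Mandal~\cite{KPM} reused the procedures of the
optimal algorithm to build hollow rectangles.

Our algorithm is closer to work on hybrid programmable matter. Gmyr et
al.~\cite{GHK} studied an automaton moving $n$ hexagonal tiles on the triangular
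lattice. The plan of forming an easily dismantled intermediate shape, and then
building the target from it tile by tile, comes from their paper. One of their
intermediate shapes, the block, is obtained in $O(nD)$ steps, for initial
diameter $D$, by carrying tiles in a fixed direction to the first empty node.
Hinnenthal, Liedtke and Scheideler~\cite{HLS} form a three-dimensional
intermediate shape, the icicle, in $O(n^3)$ steps. Their agent moves up whenever
possible, and otherwise reshapes its part of the current layer and projects each
of its tiles to the first empty node below. Our comb is a planar icicle, and our
first stage is a planar version of their strategy. What we add is the $O(sz)$
analysis of this strategy in the square grid, and a local rule for growing an
exact nest. Combs, under the name of histograms, also serve as intermediate
shapes in the reconfiguration algorithm of Becker et al.~\cite{BFF}.

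The largest sets of a given diameter in grids are a classical subject
\cite{ACZ,BL}, and Proposition~\ref{pro:pile} rests on the elementary planar
case. The lower bound in Proposition~\ref{pro:lb} uses an elongated rectangle,
as in~\cite{CDP}. We prove both for completeness.

\section{Terminology and preliminaries}

Using $O(1)$ moves and finitely many states, the robot can move by a fixed
vector, inspect the cell at a fixed offset and come back, or pick or drop a
brick and come back to the same cell. We treat these as elementary instructions.
To \emph{slide} in direction $v$ means to repeat the move by $v$ as long as the
cell at offset $v$ is full. A slide may have length zero.

A \emph{top cell} is a full cell whose North neighbor is empty. A \emph{comb} is
a union of vertical segments of cells, its \emph{teeth}, whose North ends form a
horizontal segment, its \emph{bar}. A tooth may consist of one cell.

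We next describe the nests that the robot builds. Let $Q_{-1}=\emptyset$ and,
for $d\ge 0$, let
\[
  Q_d=\{(x,y):\ |x|\le y\le d-|x|\}.
\]
The layer $Q_d\setminus Q_{d-1}$ consists of the cells $(\pm i,d-i)$ with
$0\le i\le d/2$. They form two diagonal arms going down from $(0,d)$. A
\emph{$d$-pile}, or simply a \emph{pile}, is a set $P$ such that
\[
  Q_{d-1}\cup\{(0,d)\}\ \subseteq\ P\ \subseteq\ Q_d .
\]

\begin{proposition}\label{pro:pile}
Every $d$-pile is a nest of span $d$.
\end{proposition}

\begin{proof}
Put $u=y+x$ and $v=y-x$. Cells correspond to the integer pairs $(u,v)$ with
$u+v$ even, and the Manhattan distance becomes $\max\{|u-u'|,|v-v'|\}$. A set of
span at most $k$ thus lies in one color class of a $(k+1)\times(k+1)$
chessboard, so it has at most $\lceil (k+1)^2/2\rceil$ cells. The set $Q_k$ is
given by $0\le u,v\le k$. It has span at most $k$ and exactly
$\lceil (k+1)^2/2\rceil$ cells. Hence a $d$-pile has span at most $d$. Since it
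has more cells than $Q_{d-1}$, no set of its size has span at most $d-1$.
\end{proof}

The following lower bound applies even to a robot that has unbounded memory and
knows the field.

\begin{proposition}\label{pro:lb}
Let $w$ and $z$ be positive integers with $8\sqrt z\le w\le z$. There is a
connected field of size $z$ and span $s$, where $w-1\le s\le 2w$, that cannot be
turned into a nest in fewer than $sz/48$ moves.
\end{proposition}

\begin{proof}
Take the cells $(i\bmod w,\lfloor i/w\rfloor)$ for $0\le i<z$. This field is
connected, its span is between $w-1$ and $w+z/w\le 2w$, and each of its $w$
columns has at least $\lfloor z/w\rfloor\ge z/(2w)$ bricks. For
$0\le j<\lfloor w/2\rfloor$, match $\lfloor z/w\rfloor$ bricks of column $j$
with bricks of column $j+\lceil w/2\rceil$. This gives at least
$(w/3)\cdot z/(2w)=z/6$ disjoint pairs, each at distance at least $w/2$.

Since $z$ bricks fit in a square of side $\lceil\sqrt z\,\rceil$, a nest of size
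$z$ has span less than $2\sqrt z\le w/4$. So the two bricks of each pair must
together travel a distance of at least $w/4$. A move displaces at most one brick
by one cell, and hence at least $wz/24\ge sz/48$ moves are needed.
\end{proof}

The span $s'$ of any connected field of size $z$ satisfies $\sqrt z-1\le s'<z$.
For $z\ge64$ we may take $w=\max\{s',\lceil 8\sqrt z\,\rceil\}=\Theta(s')$. Thus
the bound $\Omega(sz)$ holds for every possible order of magnitude of the span.

\section{The algorithm}

The algorithm has two stages. Procedure \MakeComb\ turns the field into a comb.
Then procedures \TakeBrick\ and \AddBrick\ are called alternately, to transfer
the bricks from the comb to a pile above it.

\subsection{Making a comb}

When the robot is at a full cell, we write $B$ for the maximal horizontal
segment of full cells that contains the robot. We write $H$ for the comb with
bar $B$ whose tooth at $b\in B$ consists of $b$ and all cells reached by sliding
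South from $b$. The robot does not store these sets; it explores them when
needed. Every iteration of the loop below is a \emph{climb}, a \emph{descent},
or the \emph{exit} (see Fig.~\ref{fig:comb}).

\medskip
\begin{algorithm}[H]
\SetAlgorithmName{Procedure}{}{}
\SetAlgoRefName{MakeComb}
\caption{turning a connected field into a comb}
\While{true}{
  \uIf{some cell of $B$ has a full North neighbor\label{ln:test1}}{
    go to the West-most such neighbor \hfill $\triangleright$ climb\;
  }
  \uElseIf{some East or West neighbor of a cell of $H\setminus B$ is a top cell\label{ln:test2}}{
    \For{each cell $b$ of $B$, from West to East}{
      carry the brick from $b$ to the first empty cell South of $b$, and return to $b$\label{ln:push}\;
    }
    move one cell South \hfill $\triangleright$ descent\;
  }
  \Else{
    go to the West end of $B$ and leave the procedure \hfill $\triangleright$ exit\;
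  }
}
\end{algorithm}
\medskip

\begin{figure}[htb]
\centering
\begin{minipage}{0.74\linewidth}
\begin{verbatim}
row  2   BBB..     .....     .....     .....     .....
row  1   #.#.#     BBB.#     ....#     ....B     .....
row  0   ..###     #.###     BBBBB     #####     BBBBB
row -1   .....     ..#..     #.#..     #.#..     #.#.#
row -2   .....     .....     ..#..     ..#..     ..#..
        descent   descent    climb    descent    exit
\end{verbatim}
\end{minipage}
\caption{The field at the start of each iteration in an execution of \MakeComb.
Cells of $B$ are marked \texttt{B}, and the other full cells are marked
\texttt{\#}.}
\label{fig:comb}
\end{figure}

\subsection{Taking a brick from the comb}

Starting at the West end of the bar, the robot removes the lowest brick of the
East-most tooth and comes back.

\medskip
\begin{algorithm}[H]
\SetAlgorithmName{Procedure}{}{}
\SetAlgoRefName{TakeBrick}
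\caption{removing one brick from the comb}
slide East, then slide South\;
pick the brick\;
slide North, then slide West\;
\end{algorithm}

\subsection{Extending the pile}

The robot starts heavy at the lowest cell $(0,0)$ of the pile. It goes to the
highest cell and looks for an empty cell on each arm of the outer layer. It
recognizes the end of an arm by inspecting the cell two rows below. If both arms
are complete, it starts a new layer.

\medskip
\begin{algorithm}[H]
\SetAlgorithmName{Procedure}{}{}
\SetAlgoRefName{AddBrick}
\caption{adding one brick to the pile}
\lIf{the current cell is empty}{drop the brick and leave the procedure}
slide North\;
\For{$\sigma=1$ and then $\sigma=-1$}{
  \While{the robot is heavy and the cell at offset $(0,-2)$ is full\label{ln:probe}}{
    move by $(\sigma,-1)$\;
    \lIf{the current cell is empty}{drop the brick}
  }
  slide in direction $(-\sigma,1)$\label{ln:back}\;
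}
\If{the robot is heavy}{
  move one cell North and drop the brick\label{ln:new}\;
}
slide South\;
\end{algorithm}
\medskip

The complete algorithm keeps two empty rows between the comb and the pile, so
that work on one of them is never affected by the other.

\medskip
\begin{algorithm}[H]
\SetAlgorithmName{Algorithm}{}{}
\SetAlgoRefName{CombNest}
\caption{from a connected field to a nest}
call \MakeComb\;
\While{the current cell is full}{
  call \TakeBrick, then move by $(0,3)$\;
  call \AddBrick, then move by $(0,-3)$\;
}
stop\;
\end{algorithm}

\begin{theorem}\label{thm:main}
Algorithm \CombNest\ can be executed by a deterministic finite automaton.
Started at any cell of a connected field of size $z$ and span $s$, it forms a
nest of all $z$ bricks and stops after $O(sz)$ moves. Every algorithm for this
task needs $\Omega(sz)$ moves in the worst case.
\end{theorem}

\section{Analysis of the algorithm}

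\subsection{From the field to a comb}

In this subsection, row $0$ is the lowest row of the initial field, and
iterations are those of the main loop of \MakeComb. The initial field lies in
rows $0,\dots,s$ and in at most $s+1$ columns.

We first record the effect of a descent on a field $F$. Let $B^-$ be the set of
South neighbors of the cells of $B$, and let $D$ be the set of empty cells just
below the teeth of $H$. The descent produces the field
\[
  F'=(F\setminus B)\cup D,\qquad\text{where } |D|=|B|.
\]
Equivalently, it replaces $H$ by its translate one row to the South. This
translate is a comb with bar $B^-$, it contains $D$, and the robot ends in
$B^-$. Therefore:
\begin{itemize}
\item[(D1)] After the descent, each cell of $B^-\cup D$ can be reached from the
robot by a path in $F'$ with no North step.
\end{itemize}
Before a descent, the cells just North of $B$ and just beyond its two ends are
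empty. Therefore:
\begin{itemize}
\item[(D2)] Each cell of $F\setminus B$ that has a neighbor in $B$ belongs to
$B^-$.
\end{itemize}

\begin{lemma}\label{lem:inv}
At the start of every iteration, the field is connected and no top cell lies in
a negative row.
\end{lemma}

\begin{proof}
Both claims hold initially, and climbs do not change the field. Consider a
descent. From any cell of $F\setminus B$, follow a path in $F$ to $B$, stopping
just before it first enters $B$. By (D2) we obtain a path in $F'$ that ends in
$B^-$. Together with (D1), this shows that $F'$ is connected.

The test in line~\ref{ln:test2} has found a top cell in a row strictly below
$B$. This row is nonnegative, and hence so is the row of $B^-$. The only top
cells that the descent creates are those of $B^-$.
\end{proof}

\begin{lemma}\label{lem:climbs}
There are fewer than $z$ climbs.
\end{lemma}

\begin{proof}
Let $A$ be the set of cells that can be reached from the robot by a path of full
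cells with no North step. Between iterations we have $1\le|A|\le z$. It suffices
to show that climbs increase $|A|$ and descents do not decrease it.

After a climb, one South step leads back to the old segment $B$, so $A$ loses no
cell. It gains the new cell of the robot, which is higher than all cells of the
old set $A$.

Before a descent, take a cell of $A\setminus B$ and a path to it as in the
definition of $A$. By (D2), the path first leaves $B$ by entering $B^-$. From
then on it stays below $B$, where the descent empties no cell. So, by (D1), the
new set $A$ contains $(A\setminus B)\cup D$, which has $|A|$ cells.
\end{proof}

\begin{lemma}\label{lem:time}
A finite automaton can execute \MakeComb, and it exits after $O(sz)$ moves.
\end{lemma}

\begin{proof}
For the test in line~\ref{ln:test1}, the robot slides West and then scans $B$
eastwards. Thus a climb costs $O(|B|)$. If this test fails, all cells of $B$ are
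top cells, so sliding South and then North from $b\in B$ traverses the tooth of
$b$ and ends at $b$. Doing so for every $b$, while inspecting East and West
neighbors, evaluates the test in line~\ref{ln:test2} in $O(|H|)$ moves. In
line~\ref{ln:push}, the robot recognizes $b$ as the first empty cell North of
the dropped brick, and $b$ is the last cell of $B$ exactly when its East
neighbor is empty. Hence a descent or the exit costs $O(|H|)$. All of this uses
constant memory.

Every brick is dropped in the column from which it was picked. So $|B|\le s+1$,
and by Lemma~\ref{lem:climbs} the climbs cost $O(sz)$ in total.

For the same reason, each column has at most $s+1$ full cells. Thus every full
cell is at most $s$ rows below a top cell. By Lemma~\ref{lem:inv}, between
iterations no full cell lies below row $-s$. The sum of the row numbers of all
full cells therefore starts at a value at most $sz$ and remains at least $-sz$.
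Climbs leave it unchanged, and a descent decreases it by $|H|\ge1$. Hence there
are finitely many descents, and they cost $O(sz)$ in total. So the exit is
reached, and it costs $O(z)$.
\end{proof}

\begin{lemma}\label{lem:comb}
At the exit, the field is the comb $H$. Its bar and each of its teeth have at
most $s+1$ cells.
\end{lemma}

\begin{proof}
Suppose that the field is not $H$. By connectivity, some full cell outside $H$
has a neighbor $h\in H$. Choose such a cell $c$ in the highest possible row. The
bar and all teeth have empty cells beyond both ends, so $h\notin B$ and $c$ is
the East or West neighbor of $h$. Since the test in line~\ref{ln:test2} failed,
the North neighbor $c'$ of $c$ is full. It is adjacent to the North neighbor of
$h$, which is in $H$. By the choice of $c$, we get $c'\in H$. But then $c$
belongs to the tooth containing $c'$, a contradiction. The size bounds hold
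because bricks have kept their columns.
\end{proof}

\subsection{From the comb to a nest}

We now translate the coordinates so that \MakeComb\ ends at the cell $a=(0,-3)$.
At that time, $a$ is the West end of the bar and all rows $y\ge-2$ are empty.

\begin{lemma}\label{lem:add}
Suppose that the robot is heavy at $(0,0)$ and that the full cells in rows
$y\ge-2$ form a $d$-pile $P$. Then \AddBrick\ extends $P$ to a pile with one
more cell, and ends at $(0,0)$ after $O(d+1)$ moves.
\end{lemma}

\begin{proof}
The cells of $P$ in column $0$ are $(0,0),\dots,(0,d)$, so the first slide ends
at $(0,d)$. Fix $\sigma$ and write $c_i=(\sigma i,d-i)$. The corresponding arm
consists of the cells $c_i$ with $0\le i\le d/2$. At such a cell, the test in
line~\ref{ln:probe} inspects the cell $(x,y)=(\sigma i,d-i-2)$, which satisfies
$y\ge-2$ and $y+|x|=d-2$. As $Q_{d-1}\subseteq P\subseteq Q_d$, the inspected
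cell is full if and only if $|x|\le y$. This is equivalent to $i+1\le d/2$, that
is, to $c_{i+1}$ being on the arm.

Thus a heavy robot follows the arm until it fills an empty cell or reaches the
end of the arm. All cells of the arm that it has visited are then full, and
$(-\sigma,d+1)$ is empty, so line~\ref{ln:back} ends at $(0,d)$.

If $P\ne Q_d$, the robot therefore fills a cell of $Q_d\setminus P$, which gives
a $d$-pile. If $P=Q_d$, it fills $(0,d+1)$ in line~\ref{ln:new}, which gives a
$(d+1)$-pile. In both cases the last slide ends at $(0,0)$. The column and each
arm are traversed at most twice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:time} and~\ref{lem:comb}, the first stage produces a comb in
$O(sz)$ moves. We claim that after $k$ iterations of the loop of \CombNest,
where $0\le k\le z$, the robot is light at $a$ and the field consists of
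\begin{itemize}
\item a pile of size $k$ (absent if $k=0$), and
\item a comb of size $z-k$, contained in the original comb, whose bar has West
end $a$ (absent if $k=z$).
\end{itemize}
This is true for $k=0$. Assume it for some $k<z$. Then $a$ is full, so another
iteration starts. Procedure \TakeBrick\ picks the lowest brick of the East-most
tooth. What remains is a comb with the same West end, unless $a$ was its only
cell. Since row $-2$ is empty, the slide North ends in row $-3$, and the slide
West then ends at $a$. The robot carries the brick to $(0,0)$. If $k=0$, it
drops the brick there and creates the $0$-pile. Otherwise it extends the pile,
by Lemma~\ref{lem:add}. It then returns to $a$, which proves the claim.

After $z$ iterations the cell $a$ is empty and the robot stops. The field is a
pile of size $z$, which is a nest by Proposition~\ref{pro:pile}.

Each call to \TakeBrick\ costs $O(s)$, by Lemma~\ref{lem:comb}. Each $d$-pile
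that occurs is a nest of span $d$ and of some size $k\le z$. Any $k$ cells of
the initial field have span at most $s$, so $d\le s$, and each call to
\AddBrick\ also costs $O(s)$. The total time is $O(sz)$. The first stage needs
constant memory by Lemma~\ref{lem:time}, and the second is a fixed program of
elementary instructions whose only variable is $\sigma\in\{1,-1\}$. Finally, the
lower bound is given by Proposition~\ref{pro:lb} and the remark following it.
\end{proof}

\section{Conclusion}

Optimal nest building does not require the robot to build among the unused
bricks: within the same time bound it can first gather all of them into a comb
of span $O(s)$. This stage does not depend on the target, and it leaves an empty
half-plane together with a supply of bricks at cost $O(s)$ each. To build
another shape in that half-plane one brick at a time, only procedure \AddBrick\
has to be replaced.

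\begin{thebibliography}{9}

\bibitem{ACZ}
R. Ahlswede, N. Cai and Z. Zhang.
\newblock Diametric theorems in sequence spaces.
\newblock Combinatorica 12(1): 1--17, 1992.

\bibitem{BFF}
A. T. Becker, S. P. Fekete, J. Friemel, R. Kosfeld, P. Kramer, H. Kube,
C. Rieck, C. Scheffer and A. Schmidt.
\newblock Efficient reconfiguration of tile arrangements by a single active robot.
\newblock In Canadian Conference on Computational Geometry (CCCG), 2025.
arXiv:2502.09299.

\bibitem{BL}
B. Bollob\'as and I. Leader.
\newblock Maximal sets of given diameter in the grid and the torus.
\newblock Discrete Mathematics 122: 15--35, 1993.

\bibitem{CDP}
J. Czyzowicz, D. Dereniowski and A. Pelc.
\newblock Building a nest by an automaton.
\newblock In European Symposium on Algorithms (ESA), 2019. arXiv:1904.10850.
Journal version in Algorithmica.

\bibitem{GHK}
R. Gmyr, K. Hinnenthal, I. Kostitsyna, F. Kuhn, D. Rudolph, C. Scheideler and
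T. Strothmann.
\newblock Forming tile shapes with simple robots.
\newblock In 24th International Conference on DNA Computing and Molecular
Programming (DNA), pages 122--138, 2018.

\bibitem{HLS}
K. Hinnenthal, D. Liedtke and C. Scheideler.
\newblock Efficient shape formation by 3D hybrid programmable matter: An
algorithm for low diameter intermediate structures.
\newblock arXiv:2401.17734, 2024.

\bibitem{KPM}
K. Kant, D. Pattanayak and P. S. Mandal.
\newblock Fort formation by an automaton.
\newblock arXiv:2011.15074, 2020.

\end{thebibliography}
\end{document}
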